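\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bN}{{\mathbf N}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\McL}{\mathrm{McL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
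\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\begin{document}

\title[Sylow numbers of subgroups and fixed point ratios]{Sharp bounds for Sylow numbers of subgroups and fixed point ratios of $p$-elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $H$ be a subgroup of a finite group $G$ with fewer Sylow $p$-subgroups than $G$. We prove that the quotient of the two Sylow numbers is at most $(p-1)/(2p-1)$, unless $p=3$ and it equals $4/7$, or $p=5$ and it equals $6/11$. This proves a conjecture of Guralnick, Mar\'oti, Mart\'{\i}nez Madrid, Moret\'o and Rizo, with the best possible constant for every $p$. We also extend their bound for fixed point ratios of $p$-elements to all transitive groups.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$ and a finite group $G$, let $\nu_p(G)$ denote the number of Sylow $p$-subgroups of $G$. Every subgroup $H$ of $G$ satisfies $\nu_p(H)\le\nu_p(G)$, and we are interested in how close these numbers can be without being equal. For $p$-solvable groups, Navarro \cite{nav} showed that $\nu_p(H)$ divides $\nu_p(G)$, so their quotient is $1$ or at most $1/(p+1)$. Guo and Vdovin \cite{gv} studied this divisibility property in other groups.

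Guralnick, Mar\'oti, Mart\'{\i}nez Madrid, Moret\'o and Rizo \cite{gmmmr} approached the problem through fixed point ratios. Recall that if $G$ acts on a finite set $\Omega$, then $\fpr(x,\Omega)$ is the proportion of points fixed by $x\in G$. Using work of Burness and Guralnick \cite{bg}, they proved that a nontrivial transitive group generated by $p$-elements has a $p$-element with fixed point ratio at most $(p-1)/(2p-1)$ \cite[Theorem A]{gmmmr}. They deduced that
\begin{equation}\label{old}
\nu_p(H)\le\frac{p-1}{2p-1}\,\nu_p(G)
\end{equation}
if $G$ is generated by $p$-elements and $H$ is a proper subgroup \emph{containing a Sylow $p$-subgroup of $G$} \cite[Theorem C]{gmmmr}. For arbitrary subgroups and odd $p$, their Conjecture D predicts a constant $f(p)<1$ such that $\nu_p(H)<\nu_p(G)$ implies $\nu_p(H)\le f(p)\nu_p(G)$. They suggested the values $f(3)=4/7$ and $f(p)=1/2$ for $p\ge5$, and observed that no such constant exists for $p=2$.

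Our main result proves this conjecture in its sharp form.

\begin{thmA}
Let $p$ be an odd prime and let $H$ be a subgroup of a finite group $G$ with $\nu_p(H)<\nu_p(G)$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\nu_p(H)\le\dfrac{p-1}{2p-1}\,\nu_p(G)$.
\item[(ii)] $p=3$, $\nu_3(H)=\frac47\,\nu_3(G)$, and $G$ has a composition factor $\PSU_3(3)$ or $\PSL_3(4)$.
\item[(iii)] $p=5$, $\nu_5(H)=\frac6{11}\,\nu_5(G)$, and $G$ has a composition factor $\McL$.
\end{itemize}
\end{thmA}

Cases (ii) and (iii) occur, and equality holds in (i) for $A_{2p-2}<A_{2p-1}$. The best constants are therefore
$$f(3)=\frac47,\qquad f(5)=\frac6{11},\qquad f(p)=\frac{p-1}{2p-1}\quad(p\ge7).$$
In particular, the suggested value $1/2$ is valid for $p\ge7$ but not for $p=5$.

Theorem A is proved together with the following classification.

\begin{thmB}
Let $p$ be an odd prime. Let $G$ be an almost simple group of order divisible by $p$, with socle $S$, such that $G/S$ is a $p$-group. Let $H$ be a proper subgroup with $G=HS$. Then $\nu_p(H)>\frac{p-1}{2p-1}\nu_p(G)$ if and only if $(p,G,H)$ appears in Table \ref{main}.
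\end{thmB}

\begin{table}[ht]
$$\begin{array}{cllrr}\hline
p&G&H&\nu_p(G)&\nu_p(H)\\ \hline
3&A_6&A_5&10&10\\
3&\PSL_2(8){:}3&2^3{:}7{:}3&28&28\\
3&M_{11}&\PSL_2(11)&55&55\\
3&\PSU_3(3)&\PSL_2(7)&28&28\\
3&\PSU_3(3)&4^2{:}S_3,\ 4^2{:}3&28&16\\
3&\PSL_3(4)&2^4{:}A_5&280&160\\
5&\PSU_3(5)&A_7&126&126\\
5&\HS&M_{22}&22176&22176\\
5&\McL&\PSU_4(3)&299376&163296\\ \hline
\end{array}$$
\caption{The exceptions in Theorem B.}\label{main}
\end{table}

The two rows with $\nu_3(H)/\nu_3(G)=4/7$, and the row for $A_6$, correspond to examples noted in \cite{gmmmr}. We call a simple group \emph{$p$-exceptional} if it is the socle of a group listed in Table \ref{main} for the prime $p$. There are no $p$-exceptional groups for $p\ge7$.

In \cite[Section 5]{gmmmr} the authors also ask which groups generated by $p$-elements have a proper subgroup with the same Sylow number. The next result characterizes these subgroups for all $p\ge7$.

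\begin{thmC}
Let $p$ be an odd prime, let $G$ be a finite group generated by $p$-elements with no $p$-exceptional composition factor, and let $H\le G$. Then $\nu_p(H)=\nu_p(G)$ if and only if $|G:H|$ is a power of $p$ and a Sylow $p$-subgroup of $H$ lies in a unique Sylow $p$-subgroup of $G$.
\end{thmC}

Finally, we remove the hypothesis on generation from \cite[Theorem A(i)]{gmmmr}. The bound then has to change for $p\le 3$. For $p\ge5$, the earlier estimate without this hypothesis is the bound $p/(2p-1)$, which follows from \cite[Theorem A(iii)]{gmmmr} by counting orbits.

\begin{thmD}
Let $G$ be a transitive permutation group on a finite set $\Omega$, and let $p$ be a prime dividing $|G|$. Then $G$ has a $p$-element $x$ such that
$$\fpr(x,\Omega)\le\frac{p-1}{2p-1}\ \text{ if }p\ge5,\qquad \fpr(x,\Omega)<\frac2{p+1}\ \text{ if }p\le3.$$
The constant is best possible for every $p$.
\end{thmD}

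The idea behind Theorem B is the following. If $\nu_p(H)/\nu_p(G)$ is large, then a Sylow normalizer $N$ has a large orbit on the cosets of $H$. The same condition passes to the subgroups between $N$ and $G$, so by induction $H$ contains most of their components. Such a component is usually normalized by $N$, and then it fixes the whole orbit pointwise. This contradicts the bounds in \cite{bg}. The proof depends on the classification of finite simple groups and on published tables of subgroups.

Section 2 contains elementary lemmas, and Section 3 gives the reduction to almost simple groups. We treat alternating and sporadic groups in Section 4 and groups of Lie type in Section 5. Theorems A, B and C are completed in Section 6, and Theorem D is proved in Section 7. Examples are collected in Section 8.

\section{Sylow numbers}

Until the end of Section 6, $p$ is an odd prime. We write
$$c=\frac{p-1}{2p-1}\ge\frac25,\qquad \rho(G,H)=\frac{\nu_p(H)}{\nu_p(G)},$$
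and call the pair $(G,H)$ \emph{large} if $\rho(G,H)>c$. Given $H\le G$, we fix $Q\in\Syl_p(H)$ and $P\in\Syl_p(G)$ with $Q\le P$, and put $N=\bN_G(P)$. If $(G,H)$ is large and $H\le K\le G$, then $(G,K)$ and $(K,H)$ are large, because $\rho(G,H)=\rho(G,K)\rho(K,H)$.

The first lemma is a variant of arguments in \cite[Lemma 5.1 and Theorem 5.5]{gmmmr}.

\begin{lem}\label{unique}
If $(G,H)$ is large, then $P$ is the only Sylow $p$-subgroup of $G$ containing $Q$. Whenever the latter holds,
\begin{itemize}
\item[(i)] $\rho(G,H)=|HN|/|G|$;
\item[(ii)] $\bC_G(Q)\le N$, and so $\bC_G(Q)$ has a normal Sylow $p$-subgroup;
\item[(iii)] $P\cap X\in\Syl_p(X)$ whenever $Q\le X\le G$.
\end{itemize}
\end{lem}

\begin{proof}
The number $k$ of Sylow $p$-subgroups containing $Q$ is the number of fixed points of $Q$ on $\Syl_p(G)$, so $k\equiv1\pmod p$. No member of $\Syl_p(G)$ contains two Sylow $p$-subgroups of $H$, so $\rho(G,H)\le1/k$. As $c>1/(p+1)$, a large pair has $k=1$. If $k=1$, then $\bN_G(Q)\le N$ and $\bN_H(Q)=H\cap N$, which gives (i) and (ii). A Sylow $p$-subgroup of $X$ containing $Q$ must lie in $P$, which gives (iii).
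\end{proof}

\begin{lem}\label{normal}
Let $(G,H)$ be large and let $L\trianglelefteq G$. Then $\nu_p(LP)=\nu_p(LQ)$ and
$$\rho(G,H)=\rho(G/L,HL/L)\,\rho(LQ,(H\cap L)Q).$$
In particular, both pairs on the right are large.
\end{lem}

\begin{proof}
Hall's formula $\nu_p(G)=\nu_p(G/L)\nu_p(LP)$ \cite[(2.4)]{hal}, applied to $G$ and to $H$, gives the displayed identity with an extra factor $\rho(LP,LQ)$ on the right. The pair $(LP,LQ)$ is thus large. Since $LP=(LQ)P$, the extra factor is $1$ by Lemma \ref{unique}(i).
\end{proof}

The next lemma drives the induction.

\begin{lem}\label{average}
Let $(G,H)$ be large and let $P\le M\le G$. Then $(M^g,H\cap M^g)$ is large for some $g\in N$. In particular, $(M,H\cap M)$ is large if $N\le M$.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the $H$-orbit of $P$. By Lemma \ref{unique}, $|\mathcal O|=\nu_p(H)$, and distinct members of $\mathcal O$ meet $H$ in distinct Sylow $p$-subgroups of $H$. All members of $\Syl_p(G)$ lie in the same number of conjugates of $M$. By averaging, some conjugate $M_1$ contains at least $\rho(G,H)\nu_p(M)$ members of $\mathcal O$. Hence $\rho(M_1,H\cap M_1)\ge\rho(G,H)$. After conjugating by an element of $H$ we have $P\le M_1$, and then $M_1=M^g$ with $g\in N$ by Sylow's theorem.
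\end{proof}

\begin{lem}\label{coprime}
If $(G,H)$ is large and $K$ is a normal $p'$-subgroup of $G$, then $[K,P]\le H$.
\end{lem}

\begin{proof}
The pair $(KP,(H\cap K)Q)$ is large by Lemma \ref{normal}. Its two Sylow numbers are therefore equal, by Navarro's theorem. Lemma \ref{unique}(i) gives $K=\bC_K(P)(H\cap K)$, whence $[K,Q]=[H\cap K,Q]\le H$. If $U\trianglelefteq U_1\le P$ and $Q\le U$, then $U_1$ normalizes $[K,U]$. As $K=\bC_K(P)[K,U]$, it centralizes $K/[K,U]$, so $[K,U_1]=[K,U]$. Since $Q$ is subnormal in $P$, we obtain $[K,P]=[K,Q]$.
\end{proof}

\begin{lem}\label{wreath}
Let $B=B_1\times\dots\times B_t$ be a normal subgroup of $BQ$, where $Q$ is a $p$-group permuting the $t$ factors transitively. If $Q_1$ is the stabilizer of the first factor, then
$$\nu_p(BQ)=|B_1|_{p'}^{\,t-1}\,\nu_p(B_1Q_1).$$
\end{lem}

\begin{proof}
Let $Q\le U\in\Syl_p(BQ)$, and put $K_i=\bN_{B_i}(U\cap B_i)/(U\cap B_i)$ and $K=K_1\times\dots\times K_t$. Then $\bN_B(U)/(U\cap B)=\bC_K(Q)$, so $\nu_p(BQ)=|B|_{p'}/|\bC_K(Q)|$. In the same way, $\nu_p(B_1Q_1)=|B_1|_{p'}/|\bC_{K_1}(Q_1)|$. Finally, $\bC_K(Q)\cong\bC_{K_1}(Q_1)$.
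\end{proof}

\section{Reduction to almost simple groups}

In \cite[Theorem 5.5]{gmmmr}, a minimal counterexample to the conjecture is shown to be a $p$-extension of a power of a simple group. The following lemma takes the remaining step.

\begin{lem}\label{semisimple}
Let $(X,Y)$ be large, with $\nu_p(X)>1$ and $Q\in\Syl_p(Y)$. Suppose that $X=AQ$, where $A=S_1\times\dots\times S_t$ is a nonabelian minimal normal subgroup with simple factors $S_i$, and that $Y\ne X$. Let $R_i$ be the projection of $Y\cap A$ to $S_i$, and put $Y^*=(R_1\times\dots\times R_t)Q$. Then
$$\rho(X,Y^*)=\rho(X_1,Y_1),$$
where $X_1$ is an almost simple group with socle $S_1$ and $Y_1$ is a proper subgroup, $(X_1,Y_1)$ satisfies the hypotheses of Theorem B, and $Y_1$ is an extension of $R_1$ by a $p$-group.
\end{lem}

\begin{proof}
The group $Q$ is transitive on the factors, so $t$ is a power of $p$. Suppose that $R_1=S_1$. Then $Y\cap A$ is a product of $s<t$ full diagonal subgroups, permuted transitively by $Q$. Thus $s\le t/3\le t-2$. We have $\nu_p(Y)\le|S_1|_{p'}^s$, while $\nu_p(X)\ge|S_1|_{p'}^{t-1}$ by Lemma \ref{wreath}. This gives $\rho(X,Y)\le1/4$, a contradiction.

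So $R_1<S_1$. Let $Q_1=\bN_Q(S_1)$, and let $X_1$ and $Y_1$ be the images of $S_1Q_1$ and $R_1Q_1$ in $\Aut(S_1)$. The kernels are $p$-groups, so they do not affect Sylow numbers. If $Y_1=X_1$, then $R_1\trianglelefteq S_1$, so $R_1=1$ and $X_1$ is a $p$-group, which is absurd. By Lemma \ref{wreath},
$$c<\rho(X,Y^*)=|S_1:R_1|_{p'}^{\,1-t}\,\rho(X_1,Y_1).$$
The first factor on the right is $1$ or at most $1/4$, so it is $1$. If $p\nmid|X_1|$, this forces $t=1$ and $\nu_p(X)=1$, contrary to hypothesis.
\end{proof}

\begin{prop}\label{reduction}
Let $(X,Y)$ be large, and assume that Theorem B holds whenever the socle is a section of $X$.
\begin{itemize}
\item[(i)] Either $\rho(X,Y)=1$, or conclusion (ii) or (iii) of Theorem A holds for $(X,Y)$.
\item[(ii)] If $L$ is a component of $X$, and $L/\bZ(L)$ has order divisible by $p$ and is not $p$-exceptional, then $L\le Y$.
\end{itemize}
\end{prop}

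\begin{proof}
Let $Q\in\Syl_p(Y)$.

(i) We use induction on $|X|$. By Navarro's theorem we may assume that $X$ is not $p$-solvable. Let $A$ be a minimal normal subgroup, and apply Lemma \ref{normal}. Since $(4/7)^2<2/5$ and $(6/11)^2<4/9$, the result follows by induction unless $X=AQ$. In that case we may assume that $Y\ne X$ and apply Lemma \ref{semisimple}. Then $(X_1,Y_1)$ is in Table \ref{main}. The nonabelian composition factors of $Y^*$ are composition factors of $Y_1$, and the table shows that they are not $p$-exceptional. By induction $\rho(Y^*,Y)=1$, so $\rho(X,Y)=\rho(X_1,Y_1)$, as required.

(ii) Let $E$ be the product of all components of $X$, and let $A$ be the product of the $Q$-conjugates of $L$. Apply Lemma \ref{normal} to $E\trianglelefteq X$, then to $A\trianglelefteq EQ$, and then to $\bZ(A)\trianglelefteq AQ$. It shows that the image of the pair $(AQ,(Y\cap A)Q)$ modulo $\bZ(A)$ is large. As $L/\bZ(L)$ is not $p$-exceptional, Lemma \ref{semisimple} forces $A=(Y\cap A)\bZ(A)$. Since $A$ is perfect, $A\le Y$.
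\end{proof}

\section{Alternating and sporadic groups}

We prove Theorem B by induction on $|S|$. In this section and the next, $G$, $S$ and $H$ are as in Theorem B, the subgroup $H$ is \emph{maximal}, the pair $(G,H)$ is large, and Theorem B holds for all socles of smaller order. We must show that $(p,G,H)$ is in Table \ref{main}.

A subscript $0$ denotes intersection with $S$. We have $G=SQ$, so $N=N_0Q$. Also $Q\ne1$ by Lemma \ref{unique}, and $Q\ne P$ by \eqref{old}. Hence $Q_0\ne P_0$, that is, $p$ divides $|S:H_0|$.

Let $\Omega$ be the set of cosets of $H$ in $G$, and write $\fpr(x)=\fpr(x,\Omega)$. Let $\Delta$ be the $N$-orbit of the trivial coset. By Lemma \ref{unique}, $|\Delta|=\rho(G,H)|\Omega|$, so
\begin{equation}\label{order}
c\,|\Omega|<|\Delta|=|N_0:N_0\cap H|\le\frac{|\bN_S(P_0)|}{|Q_0|}.
\end{equation}
Moreover $|\Omega|\ge m(S)$, the least index of a proper subgroup of $S$. For groups of Lie type, $m(S)$ is listed in \cite[Table 4]{gmps}.

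If $\mathcal X$ is a subset of $G$ normalized by $N$, then each point of $\Delta$ is fixed by exactly $|\mathcal X\cap H|$ elements of $\mathcal X$. So if $\mathcal X$ meets $H$, then
\begin{equation}\label{density}
\fpr(x)>c\,\frac{|\mathcal X\cap H|}{|\mathcal X|}\quad\text{for some }x\in\mathcal X.
\end{equation}
Similarly, a subgroup of $H$ normalized by $N$ fixes $\Delta$ pointwise, so all its elements have fixed point ratio greater than $2/5$. We compare this with the following known bounds. Parts (i) and (ii) come from \cite[Corollary 3 and Table 1]{bg}, and part (iii) from \cite[Theorem 1]{ls}. As usual, $\PSL^+=\PSL$ and $\PSL^-=\PSU$.

\begin{thm}[Burness--Guralnick, Liebeck--Saxl]\label{fpr}
Let $x\in G$ have prime order $r$.
\begin{itemize}
\item[(i)] If $S=A_n$ with $n\ge9$, then $\fpr(x)\le1/r$, unless $\Omega$ is the set of $k$-subsets of $\{1,\dots,n\}$ for some $1\le k<n/2$.
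\item[(ii)] Suppose that $S$ is not isomorphic to an alternating group and that $r$ is odd. Then $\fpr(x)<2/5$. If also $r\ge5$ and $S\not\cong\PSL_2(q)$, then $\fpr(x)\le1/r$.
\item[(iii)] If $S=\PSL_n^\eps(q)$ with $n\ge3$ and $q\ge4$, then $\fpr(x)\le4/(3q)$.
\end{itemize}
\end{thm}

Call a subgroup $1<L<S$ \emph{good} if it is a central product of quasisimple groups whose simple quotients have order divisible by $p$ and are not $p$-exceptional.

\begin{lem}\label{good}
Let $L$ be a good subgroup.
\begin{itemize}
\item[(i)] If $P$ normalizes $L$, then $H$ contains an $N$-conjugate of $L$.
\item[(ii)] If $S$ is not alternating, then $N$ does not normalize $L$.
\item[(iii)] If the $S$-class of $L$ is $G$-invariant, then $p$ divides $|S:L|$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), apply Lemma \ref{average} to $M=LP$ and then use Proposition \ref{reduction}(ii). Part (ii) follows from (i) and Theorem \ref{fpr}(ii). Suppose that (iii) fails. By the Frattini argument, $P$ normalizes a conjugate of $L$. By (i), $H$ then contains a Sylow $p$-subgroup of $S$, a contradiction.
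\end{proof}

\begin{prop}\label{alt}
If $S=A_n$, then $(p,G,H)=(3,A_6,A_5)$.
\end{prop}

\begin{proof}
Here $G=S$, and $n\ge2p$ since $1<Q<P$. First let $n\le9$, so that $p=3$. The table gives $\nu_3(A_n)$ and the numbers $\nu_3(H)$ for the maximal subgroups $H$ of index divisible by $3$ (see \cite{atlas}). Only $(A_6,A_5)$ is large.
$$\begin{array}{c|cccc}
n&6&7&8&9\\ \hline
\nu_3(A_n)&10&70&280&1120\\
\nu_3(H)&10,\ 4&28,\ 10&112&\le280
\end{array}$$

Now let $n\ge10$. Put $b=9$ if $p=3$ and $b=p$ otherwise, and write $n=bj+r$ with $0\le r<b$. The $b$-cycles in $P$ have $j$ disjoint supports, which are permuted by $N$. The corresponding subgroup $L=(A_b)^j$ is good. So $L\le H$ by Lemma \ref{good}(i), and $L$ fixes $\Delta$ pointwise. As $L$ contains a $3$-cycle, Theorem \ref{fpr}(i) shows that $\Omega$ is the set of $k$-subsets with $k<n/2$. Write $k=bj'+r'$ with $0\le r'<b$, and note that $j'<j$. Counting the subsets fixed by $L$ gives
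$$c<\binom j{j'}\binom r{r'}\Big/\binom nk.$$
If $j'>0$, the right side is at most $\binom j{j'}^{1-b}\le2^{1-b}$. If $j'=0$, it is at most $(r/n)^k$, and $r/n<1/2$. Therefore $k=1$, and $p$ divides $|\Omega|=n$. Now $r=0$ if $p\ge5$, and $r/n\le6/15$ if $p=3$. Both are contradictions.
\end{proof}

\begin{prop}\label{sporadic}
If $S$ is a sporadic group or ${}^2F_4(2)'$, then $(p,G,H)$ is in Table \ref{main}.
\end{prop}

\begin{proof}
Again $G=S$ and $1<Q<P$. By \eqref{order},
$$|N|>p\,c\,m(S)\qquad\text{and}\qquad|S:H|_{p'}<|N:P|/c.$$
We take the Sylow normalizers from \cite{wil,atlas} and the maximal subgroups from \cite{atlas,wil2}. The first inequality, with $|P|\ge p^2$, leaves the following groups, where $|N:P|$ is given in parentheses.
\begin{itemize}
\item[$p=3$:] $M_{11}$ (16), $M_{12}$ (4), $M_{22}$ (8), $M_{23}$ (16), $M_{24}$ (8), $J_2$ (8), $\HS$ (32), $\McL$ (8), $\Suz$ (16), $\Co_3$ (32), $\Co_2$ (32), $\Co_1$ (8), $\Fi_{22}$ (4), $\Fi_{23}$ (8), $\Fi_{24}'$ (8).
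\item[$p=5$:] $J_2$ (12), $\HS$ (16), $\McL$ (24), $\Co_3$ (48), $\Co_2$ (96).
\end{itemize}
Since $p$ divides both $|H|$ and $|S:H|$, the second inequality leaves only the following cases.
$$\begin{array}{cllc|cllc}
p&S&H&\rho&p&S&H&\rho\\ \hline
3&M_{11}&\PSL_2(11)&1&3&\Co_3&\HS&1/46\\
3&M_{11}&S_5&2/11&5&\HS&M_{22}&1\\
3&M_{12}&M_{11}&1/16&5&\McL&\PSU_4(3)&6/11\\
3&M_{24}&M_{23}&1/16&5&\Co_2&\PSU_6(2){:}2&1/46\\
3&\Suz&G_2(4)&1/22&&&&
\end{array}$$
The three large pairs among these are in Table \ref{main}.
\end{proof}

\section{Groups of Lie type}

We keep the notation of Section 4. Now $S$ is a group of Lie type over $\mathbb F_q$ that is neither isomorphic to an alternating group nor to ${}^2F_4(2)'$. We regard $\PSL_3(2)$, ${}^2G_2(3)'$, $G_2(2)'$ and $\PSU_4(2)$ as $\PSL_2(7)$, $\PSL_2(8)$, $\PSU_3(3)$ and $\PSp_4(3)$. Maximal subgroups of groups of small rank are taken from \cite{atlas} and \cite[Chapter 8]{bhr}.

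\begin{lem}\label{field}
Suppose that $Q_0=1$, and that a Sylow $p$-subgroup of $\Out(S)$ consists of field automorphisms. Put $k=|Q|$. Then $\bC_S(Q)$ contains a group of the same type as $S$ over the field of order $q^{1/k}$, and this group has a normal Sylow $p$-subgroup.
\end{lem}

\begin{proof}
Up to conjugacy, $Q=\langle s\varphi\rangle$, where $s\in S$ and $\varphi$ is a field automorphism of order $k$. As $(s\varphi)^k=1$, the Lang--Steinberg theorem shows that $s\varphi$ is conjugate to $\varphi$ by an inner-diagonal automorphism. Now use Lemma \ref{unique}(ii).
\end{proof}

\begin{prop}\label{defining}
If $p$ divides $q$, then $(p,G,H)$ is in Table \ref{main}.
\end{prop}

\begin{proof}
Suppose first that $S$ has rank one. Then $Q_0\ne1$ by Lemma \ref{field}. The $H$-orbit of $P_0$ contains a proportion $|H\bN_G(P_0)|/|G|>c$ of the $|P_0|+1$ Sylow $p$-subgroups of $S$. These intersect trivially in pairs, so
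$$\nu_p(H_0)>c\,(|P_0|+1).$$
If $S=\PSL_2(q)$, then $q\ge25$, and every proper subgroup has at most $\max\{\sqrt q+1,10\}$ Sylow $p$-subgroups. If $S=\PSU_3(q)$ with $q\ge7$, or $S={}^2G_2(q)$, then every proper subgroup has at most $(q+1)^2$, and $|P_0|=q^3$. These cases contradict the inequality. In the remaining cases $G=S$. The nonparabolic maximal subgroups $\PSL_2(7)$, $4^2{:}S_3$, $4.S_4$ of $\PSU_3(3)$ have $28$, $16$, $4$ Sylow $3$-subgroups. The subgroups $A_7$, $M_{10}$, $2.S_5$ of $\PSU_3(5)$ have $126$, $36$, $6$ Sylow $5$-subgroups. The large pairs are those in Table \ref{main}.

Now let $S$ have rank at least two, with Borel subgroup $B=\bN_S(P_0)$. Each orbit $J$ of $Q$ on the nodes of the diagram defines a proper $Q$-invariant parabolic subgroup $S_J\ge B$. The groups $M=S_JQ$ contain $N$ and generate $G$. Their nonabelian composition factors are of type $\PSL_2$ or $\PSU_3$ in characteristic $p$, and $\PSU_3(3)$ occurs only for $S=\PSU_n(3)$ with $n$ odd. If in that case $n\ge7$, we replace the offending parabolic subgroup by the stabilizer of a singular point, which contains it and has composition factor $\PSU_{n-2}(3)$.

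Assume that $S\ne\PSU_5(3)$. By Lemma \ref{average} and Proposition \ref{reduction}(i), each of these groups $M$ satisfies $\rho(M,H\cap M)=1$. Thus $M=(H\cap M)N$, and so $HNM=HN$. It follows that $G=HN$, whence $S=H_0B$. By Seitz's classification of flag-transitive subgroups \cite{sei} (see also \cite{lps}), a proper subgroup with this property, in odd characteristic and rank at least two, can exist only if $S$ is $\PSp_4(3)$ or $\PSU_4(3)$.

So $G=S$ is $\PSp_4(3)$, $\PSU_4(3)$ or $\PSU_5(3)$. Here $\nu_3(G)$ is $160$, $1120$ or $68320$, and a nonparabolic maximal subgroup has at most $40$, $280$ or $1120$ Sylow $3$-subgroups, respectively. No such pair is large.
\end{proof}

From now on $p$ does not divide $q$.

\begin{prop}\label{cyclic}
If $P_0$ is cyclic, then $(p,G,H)=(3,\PSL_2(8){:}3,2^3{:}7{:}3)$.
\end{prop}

\begin{proof}
If $Q_0\ne1$, then $H$ contains the subgroup of order $p$ of $P_0$. This is normalized by $N$, contradicting Theorem \ref{fpr}(ii). So $Q_0=1$. Since $P_0$ is cyclic, $S$ has no diagonal or graph automorphism of order $p$ in $\Out(S)$, and Lemma \ref{field} applies. As $q^{1/k}\equiv q\pmod p$, the subfield group has order divisible by $p$. Its Sylow $p$-subgroup is cyclic and normal, so it is $\PSL_2(2)$ with $p=3$, or ${}^2B_2(2)$ with $p=5$. Thus $q=2^k$.

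If $S={}^2B_2(q)$, then $|\bN_S(P_0)|\le4(q+\sqrt{2q}+1)$ and $m(S)=q^2+1$, contradicting \eqref{order}. Let $S=\PSL_2(q)$. The group $\bN_S(P_0)$ is dihedral of order $2(q+1)$, and $|P_0|=3k$. The intersection of $N$ with $\bO_{3'}(\bN_S(P_0))$ has odd order and centralizes $P$. It is trivial, since $\bC_S(Q)\cong S_3$. Hence $6k\ge|N_0|>\frac25(2^k+1)$, and $k=3$. Now $H$ is $2^3{:}7{:}3$ or $7{:}6$, and the second of these gives $\rho(G,H)=1/4$.
\end{proof}

From now on $P_0$ is not cyclic. We use the standard description of the Sylow subgroups of classical groups; see \cite{weir} and \cite[Sections 4.8 and 4.10]{gls}.

\begin{prop}\label{linear}
If $S=\PSL_n^\eps(q)$ and $p$ divides $q-\eps$, then $(p,G,H)=(3,\PSL_3(4),2^4{:}A_5)$.
\end{prop}

\begin{proof}
We have $n\ge3$. Let $R$ be the Sylow $p$-subgroup of $\SL_n^\eps(q)$ that maps onto $P_0$. Choose a basis, orthonormal if $\eps=-$, in which $R$ is monomial. Let $T$ be the diagonal subgroup of $\SL_n^\eps(q)$ and let $E=\{t\in T\mid t^p=1\}$. Bars denote images in $S$. Let $M$ be the stabilizer in $G$ of the set of coordinate lines.

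Assume until Step 4 that $(n,p)\ne(3,3)$. An elementary abelian subgroup of $R$ with orbits of lengths $p^{s_i}$ on the coordinate lines has rank at most $\sum(s_i+1)$, and smaller rank if some $s_i$ is $0$. It follows that $E$ is the only elementary abelian subgroup of rank $n-1$ in $R$. Hence $N\le M$.

\medskip
\textit{Step 1: We have $n\ge p$.}
\medskip

Suppose that $n<p$. Then $P$ normalizes the good subgroup $\SL^\eps_{n-1}(q)$ acting on the first $n-1$ coordinates, so $H$ contains an $N$-conjugate of it. Let $\mathcal X$ be the image in $S$ of the set of elements of $E$ with exactly two entries different from $1$. Then $|\mathcal X\cap H|/|\mathcal X|\ge(n-2)/n$. By \eqref{density} and Theorem \ref{fpr}(ii), $c(n-2)/n<1/p$. This forces $(n,p)=(3,5)$. Now Theorem \ref{fpr}(iii) gives $4/27<4/(3q)$, so $S=\PSU_3(4)$. But the only nonsolvable maximal subgroup of this group is $5\times A_5$, whose index is prime to $5$.

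\medskip
\textit{Step 2: Either $n=p\ge5$, or $p=q-\eps=3$ and $n\ge5$.}
\medskip

Suppose that $n>p$. The group $P_0$ induces a Sylow $p$-subgroup of $S_n$ on the coordinate lines, and $N$ permutes the supports of its $p$-cycles. So $N$ normalizes the product of the corresponding subgroups $\SL_p^\eps(q)$. Unless $q-\eps=3$, its image in $S$ is good, contradicting Lemma \ref{good}(ii). It remains to exclude $S=\PSL_4(4)$ with $p=3$. There $N$ fixes a $3$-space. If $K$ is the unipotent radical of its stabilizer, then $1\ne[K,P]\le H$ by Lemmas \ref{average} and \ref{coprime}. As $N$ normalizes $[K,P]$, this contradicts Theorem \ref{fpr}(iii).

\medskip
\textit{Step 3: Neither case of Step 2 occurs.}
\medskip

The group $M$ induces $S_n$ on the coordinate lines. By Lemmas \ref{average} and \ref{normal}, the image $Y$ of $H\cap M$ forms a large pair with $S_n$. By induction, $Y_1=Y\cap A_n$ is $A_n$, or $n=6$ and $Y_1\cong A_5$. Since $Y_1$ is perfect, the image of $H_0\cap M$ contains $Y_1$. In particular $Q_0\ne1$.

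The group $\bar E$ is the heart of the permutation module $\mathbb F_p^n$, on which $Y_1$ acts faithfully and irreducibly. Since $N$ normalizes $\bar E$, Theorem \ref{fpr}(ii) shows that $\bar E\not\le H$. Therefore $H\cap\bar E=1$.

We claim that $H\cap\bar T$ is a $p'$-group. If $q-\eps=3$, then $T=E$, so $H\cap\bar T=1$. Let $n=p$, and let $t\in T$ be such that $\bar t\in H$ and $t^p$ is scalar. For $\sigma\in A_p$, the element $t^{-1}t^\sigma$ lies in $E$ and its image lies in $H$, so it is scalar. The map $\sigma\mapsto t^{-1}t^\sigma$ is a homomorphism from $A_p$ to an abelian group, so it is trivial. Thus $t$ is scalar, and the claim follows.

Choose $x\in\bZ(Q)\cap Q_0$ of order $p$. By the claim, $x$ permutes the coordinate lines nontrivially. Let $\hat x\in R$ be a lift of $x$, with $\hat x^p=\lambda I$. If $n=p$, then $\hat x$ is monomial and induces a $p$-cycle, so $\lambda=\det\hat x=1$. If $q-\eps=3$, then $H_0\cap M$ embeds in $S_n$. Elements of order $3$ are real in $Y_1$, so $\hat x^{-1}$ is conjugate to $\mu\hat x$ for a scalar $\mu$ with $\mu^3=1$. Taking cubes gives $\lambda^{-1}=\lambda$, and again $\lambda=1$.

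So $\hat x$ is diagonalizable in $\GL_n^\eps(q)$, and centralizes a conjugate of $E$. Since $Q\le\bC_G(x)$, Lemma \ref{unique}(iii) shows that $P$ contains a Sylow $p$-subgroup of $\bC_G(x)$. Hence $\bC_P(x)$ contains the image of an elementary abelian subgroup of rank $n-1$ of $R$. That subgroup must be $E$. Thus $x$ centralizes $\bar E$, although $Y_1$ acts faithfully on $\bar E$. This is a contradiction.

\medskip
\textit{Step 4: The case $n=p=3$.}
\medskip

Suppose that $9$ divides $q-\eps$. Then $T\cap R$ is the only abelian subgroup of index $3$ in $R$, so $N\le M$. Put $K=\bO_{3'}(\bar T)$. Then $K=[K,P]\le H$ by Lemmas \ref{average} and \ref{coprime}, so $K=1$ by Theorem \ref{fpr}(iii). Thus $q-\eps$ is a power of $3$, which forces $S=\PSU_3(8)$. Here $|\bN_S(P_0)|\le162$ and $m(S)=513$, contradicting \eqref{order}.

So $(q-\eps)_3=3$ and $\bN_S(P_0)=3^2{:}Q_8$. Either $G=S$, $|N_0|=72$ and $|Q_0|=3$, or $G=\operatorname{PGL}_3^\eps(q)$ and $|N_0|=18$. By \eqref{order}, $|\Omega|<60$. As $3$ divides $|\Omega|$, the group $S$ is $\PSL_3(4)$ or $\PSL_3(7)$, acting on $21$ or $57$ points. In both cases $|Q_0|=3$, so $|\Delta|\le6$ if $G\ne S$, which is too small. If $G=\PSL_3(7)$, then $Q$ is inverted in $H$, so $|\Delta|\le12$, which is again too small. This leaves $\PSL_3(4)$ with $H=2^4{:}A_5$.
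\end{proof}

\begin{prop}\label{classical}
Let $S$ be a classical group not covered by Proposition \ref{linear}. Then $p=3$, $S=\mathrm P\Omega_8^+(q)$, and $G$ induces a triality symmetry of the diagram.
\end{prop}

\begin{proof}
Assume otherwise. As $|G/S|$ is odd, $G$ is induced by semilinear similarities of the natural module $V$. For a nondegenerate subspace $U$, let $I(U)$ be its isometry group. In the linear case, all subspaces count as nondegenerate and $\perp$ means $\oplus$. We identify $P_0$ with a Sylow $p$-subgroup $R$ of $I(V)$.

Let $e\ge2$ be the least dimension of a subspace $U$ such that $p$ divides $|I(U)|$. There is a decomposition
$$V=V_0\perp V_1\perp\dots\perp V_m$$
with $V_0=\bC_V(R)$ and $\dim V_i=e$ for $i\ge1$, such that $R$ is the wreath product of a cyclic Sylow $p$-subgroup of $I(V_1)$ with a Sylow $p$-subgroup of $S_m$. Here $m\ge2$, as $R$ is not cyclic. An element $x\in R$ that moves some $V_i$ has $\dim[V,x]\ge(p-1)e>e$. So $V_1,\dots,V_m$ are exactly the $e$-dimensional spaces of the form $[V,x]$ with $x\in R$, and $N$ permutes them.

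By Lemma \ref{good}(ii), the image of $\prod_{i\ge1} I(V_i)'$ is not good. For $p\ge5$ no $p$-exceptional group can occur in it, and for $p=3$ we have $e=2$. It follows that $e=2$ and that one of the following holds.
\begin{itemize}
\item[(a)] $S$ is linear or symplectic, $p=3$ and $q\in\{2,8\}$.
\item[(b)] $S$ is orthogonal, $\dim V\ge7$, and each $V_i$ with $i\geq1$ has type $\eps$, where $p$ divides $q-\eps$.
\end{itemize}
If $V_0\ne0$, then $I([V,R])'$ gives a good subgroup normalized by $N$: it is $\SL_{2m}(q)$ in (a), and $\Omega_{2m}^\pm(q)$ with $m\ge3$ in (b). If $m>p$, then the supports of the $p$-cycles induced by $R$ on $\{V_1,\dots,V_m\}$ span $2p$-dimensional subspaces $W_j$, and $\prod I(W_j)'$ gives such a subgroup. Hence $V_0=0$ and $m\le p$.

In case (a), $S$ is $\PSL_4(8)$, $\PSL_6(q)$, $\Sp_6(q)$ or $\Sp_4(8)$. The first three have a unique class of good subgroups $\Sp_4(8)$, $\Sp_6(q)$ and $\Omega_6^-(q)$, respectively. These have index prime to $3$, contradicting Lemma \ref{good}(iii). If $S=\Sp_4(8)$, then $|\bN_S(P_0)|=648$, so $|\Omega|<1620$. Thus $H_0$ lies in a parabolic subgroup, of index $585$, and $|Q_0|=9$. Now $|\Delta|\le72$, contradicting \eqref{order}.

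In case (b) we have $4\le m\le p$, so $p\ge5$. The natural subgroup $\GL_m^\eps(q)$ of $I(V)$ has index prime to $p$. Let $L$ be the image in $S$ of its subgroup $\SL_m^\eps(q)$, which is good. Such subgroups form at most two $S$-classes, so each class is $G$-invariant. By the Frattini argument we may assume that $P$ normalizes $L$. Then $R$ is a monomial subgroup of $\GL_m^\eps(q)$, and $H$ contains an $N$-conjugate of $L$.

Let $\mathcal X$ be the set of elements of order $p$ in $R$ that act with the same eigenvalues on two of the $V_i$, and trivially on the others. This set is normalized by $N$. Its elements are the diagonal matrices in $\GL_m^\eps(q)$ with entries $\lambda,\lambda^{\pm1},1,\dots,1$ in some order, where $\lambda$ has order $p$. Half of them lie in $L$. By \eqref{density} and Theorem \ref{fpr}(ii), $c/2<1/p$. This is false for $p\ge5$.
\end{proof}

\begin{prop}\label{exceptional}
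The group $S$ is not of exceptional type, and $(S,p)\ne(\mathrm P\Omega_8^+(q),3)$.
\end{prop}

\begin{proof}
The Suzuki and small Ree groups have cyclic Sylow $p$-subgroups, so they are already excluded. In the other cases we contradict \eqref{order}. Let $d$ be the order of $q$ modulo $p$. By \cite[Theorems 5.14 and 8.4]{mal}, $\bN_S(P_0)$ lies in the normalizer of a Sylow $d$-torus (or of its analogue in ${}^2F_4(q)$), except possibly when $p=3$ and $S$ is $G_2(q)$ or ${}^2F_4(q)$. In those two exceptions, $\bN_S(P_0)$ has order $432$, or lies in $\SU_3(q){:}2$, respectively. For $S={}^2F_4(q)$ with $q\ge8$, we obtain $|\bN_S(P_0)|<2q^8$, while $m(S)>q^{10}$.

Let $S$ be of another exceptional type, with untwisted rank $l$. The centralizers and relative Weyl groups of Sylow $d$-tori are given in \cite{bmm}. Since $P_0$ is not cyclic, the centralizer is a maximal torus, of order at most $(q+1)^l$, unless $S=E_7(q)$ and $d=4$. In that case the normalizer has order less than $96q^{13}$. Otherwise, apart from the value $432$ above, $|\bN_S(P_0)|\le w(q+1)^l$, where $w$ is as follows.
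$$\begin{array}{c|cccccc}
S&G_2&{}^3D_4&F_4&E_6,\ {}^2E_6&E_7&E_8\\ \hline
w&12&24&1152&51840&2903040&696729600
\end{array}$$
These bounds are less than $\frac25m(S)$, except for the groups in the next table and for $G_2(3)$, where $P_0$ is cyclic. The entries of the table are upper bounds for $|\bN_S(P_0)|$, read from the torus normalizers. For $p=3$ and $q=2$ in types $F_4$, $E_6$, ${}^2E_6$, $E_7$, we also use that the image of $\bN_S(P_0)$ in the relative Weyl group normalizes a Sylow $3$-subgroup. The Sylow $3$-normalizers in $W(F_4)$, $W(E_6)$ and $W(E_7)$ have orders $72$, $324$ and $648$.
$$\begin{array}{l|rrrr|r}
S&p=3&p=5&p=7&p=13&m(S)\\ \hline
G_2(4)&432^*&300^*&&&416\\
{}^3D_4(2)&324&&1176^*&&819\\
F_4(2)&5832&2400&3528&&69615\\
E_6(2)&5832&2400&222264^*&&139503\\
{}^2E_6(2)&78732&7200&3528&&3968055\\
E_7(2)&1417176&518400&444528&&277347807\\
E_6(3)&&38400&45864&1423656&65373763
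\end{array}$$
Each unstarred entry is less than $\frac25m(S)$. In the starred cases $G=S$, so $|Q_0|\ge p$, and the entry divided by $p$ is less than $\frac25m(S)$.

Finally, let $S=\mathrm P\Omega_8^+(q)$ and $p=3$. A Sylow $3$-normalizer in $W(D_4)$ has order $12$. So $|\bN_S(P_0)|\le12(q-\eps)^4/\gcd(2,q-1)^2$, where $q\equiv\eps\pmod3$. For $q\ge4$ this is less than $\frac25q^6<\frac25m(S)$. For $q=2$ it equals $972$, so $|\Omega|<2430$. By Proposition \ref{classical} we have $G=S.3$, and by \cite{atlas} $H_0$ is then a parabolic subgroup of index $1575$. Thus $|Q_0|=27$ and $|\Delta|\le36$, a contradiction.
\end{proof}

\section{Proofs of Theorems A, B and C}

\begin{proof}[Proof of Theorem B]
The Sylow numbers in Table \ref{main} follow from \cite{atlas}, and they show that the listed pairs are large. For the converse we use induction on $|S|$. Let $(G,H)$ be large, and let $H^*$ be a maximal subgroup containing $H$. By Sections 4 and 5, $(p,G,H^*)$ is in Table \ref{main}. As $H^*$ has no $p$-exceptional composition factor, Proposition \ref{reduction}(i) gives $\nu_p(H)=\nu_p(H^*)$. So $|H^*:H|$ divides $|H^*|/(p\,\nu_p(H^*))$, which is $2$ or $4$ in every row. The only proper subgroup of such an index is $4^2{:}3$ in $4^2{:}S_3$.
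\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem B, Proposition \ref{reduction}(i) holds for all finite groups.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $|G:H|$ is a power of $p$, then $G=HP$. So the stated conditions are sufficient, by Lemma \ref{unique}(i). For the converse, by Lemma \ref{unique} it is enough to show that $G=PH$ whenever $(G,H)$ is large. Let $A$ be a minimal normal subgroup of $G$. By Lemma \ref{normal} and induction, $G=PAH$. We are done if $A$ is a $p$-group or $A\le H$. If $A$ is nonabelian of order divisible by $p$, then $A\le H$ by Proposition \ref{reduction}(ii).

Let $A$ be a $p'$-group. Then $[A,P]\le H$ by Lemma \ref{coprime}, and $[A,P]\trianglelefteq A$. Every Sylow $p$-subgroup of $G$ has the form $P^{ah}$ with $a\in A$ and $h\in H$, and $[A,P^{ah}]=[A,P]^h\le H$. As $G$ is generated by $p$-elements, $[A,G]\le H$. If $A\not\le H$, then $A$ is therefore central of prime order $s\ne p$, and $H\times A$ has index prime to $s$. By Gasch\"utz's theorem, $A$ has a complement in $G$. So $G$ has a quotient of order $s$, which is impossible.
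\end{proof}

\section{Fixed point ratios for transitive groups}

In this section $p$ is any prime. We use the following consequence of \cite[Theorem 2.2 and Corollary 2.5]{gmmmr}. If $T\ne1$ is a primitive group on $\Gamma$ generated by $p$-elements, then one of the following holds.
\begin{itemize}
\item[(a)] Some $p$-element $y\in T$ has $\fpr(y,\Gamma)\le1/(p+1)$.
\item[(b)] The prime $p$ is odd, and $T$ is $A_m$ with $p+1<m<p^2-p$, or $\SL_2(p+1)$ with $p$ a Mersenne prime. Some $y\in T$ of order $p$ has $\fpr(y,\Gamma)\le(p-1)/(2p-1)$.
\end{itemize}

\begin{proof}[Proof of Theorem D]
Let $L\ne1$ be the subgroup generated by the $p$-elements of $G$, and let $P\in\Syl_p(L)$. The orbits of $L$ are permuted transitively by $G$. Choose a system of maximal blocks in one orbit, and carry it to each other orbit by an element of $G$. This gives primitive $L$-sets $\Gamma_1,\dots,\Gamma_s$, on which $L$ induces copies of a single permutation group $T$. For $x\in L$,
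$$\fpr(x,\Omega)\le\frac1s\sum_{i=1}^s\fpr(x,\Gamma_i).$$

In case (a), $P$ fixes at most $|\Gamma_i|/(p+1)$ points of $\Gamma_i$, and its other orbits have length at least $p$. So it has at most $2|\Gamma_i|/(p+1)$ orbits on $\Gamma_i$. By the orbit-counting lemma, the average of $\fpr(x,\Omega)$ over $P$ is at most $2/(p+1)$. Since the identity fixes every point, some $x\in P$ has $\fpr(x,\Omega)<2/(p+1)$.

In case (b), $T$ is simple and is not $A_6$. Every automorphism of $T$ maps $\langle y\rangle$ to a conjugate, so $y$ has the same fixed point ratio in every twist of the action by an automorphism. The group induced by $L$ on $\bigcup\Gamma_i$ is a subdirect product of copies of $T$, so it is isomorphic to some $T^k$. A $p$-element $x\in L$ mapping to $(y,\dots,y)$ has $\fpr(x,\Gamma_i)\le(p-1)/(2p-1)$ for every $i$.

The stated bounds follow, because $2/(p+1)$ is smaller than $(p-1)/(2p-1)$ for $p\ge5$ and larger for $p\le3$. Their sharpness is shown in the next section.
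\end{proof}

\section{Examples and further questions}

The natural action of $A_{2p-1}$ shows that Theorem D is sharp for $p\ge5$. For $p\le3$, let $F$ be the field of order $p+1$, and let $\zeta\in F^\times$ have order $p$. Let $\Lambda$ be the set of nonzero linear forms on $V=\mathbb F_p^n$, and put $\Omega=F\times\Lambda$. The group $F^\Lambda$ acts on $\Omega$ by translations in each fibre. The group $V$ acts by $(a,\lambda)^v=(\zeta^{\lambda(v)}a,\lambda)$, and a Singer subgroup $C$ of $\GL(V)$ acts on the second coordinate. Then $F^\Lambda\rtimes(V\rtimes C)$ is transitive and has Sylow $p$-subgroup $V$. For $0\ne v\in V$,
$$\fpr(v,\Omega)=\frac{p^{n-1}-1+(p^n-p^{n-1})/(p+1)}{p^n-1},$$
which tends to $2/(p+1)$ as $n\to\infty$.

The example behind Theorem A(iii) is easy to check. The Sylow $5$-normalizers in $\McL$ and in its subgroup $\PSU_4(3)$, of index $275$, have orders $3000$ and $20$. So the quotient of the Sylow numbers is $3000/(20\cdot275)=6/11$.

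It is remarked after \cite[Lemma 5.1]{gmmmr} that for $p>3$ there is no almost simple example of the equality $\nu_p(H)=\nu_p(G)$. The pairs $(\PSU_3(5),A_7)$ and $(\HS,M_{22})$ show that this needs correcting at $p=5$. They also show that the hypothesis on composition factors in Theorem C cannot be omitted. The index in Theorem C can be greater than $1$: take $G=\mathbb F_p^2\rtimes\SL_2(p)$ and $H=\SL_2(p)$.

One question raised in \cite[Section 8]{gmmmr} is not settled by our results. For a fixed odd prime $p$, let $G$ be simple of order divisible by $p$, and let $H$ be any proper subgroup. Does $\nu_p(H)/\nu_p(G)$ tend to $0$ as $|G|\to\infty$? Lemma \ref{unique} no longer applies when the quotient is below $1/(p+1)$, so a further argument is needed.

\end{document}
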